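# Hydrodynamics of mass and spin superfluidity in spin-1 Bose gases at arbitrary ferromagnetic coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain hydrodynamic equations for coexisting mass and spin supercurrents in a ferromagnetic spin-1 condensate, assuming neither saturated magnetization nor incompressibility. The equation of state has a closed form at any ratio of the quadratic Zeeman energy to the spin-dependent interaction. We prove that these equations describe the Gross–Pitaevskii dynamics in one, two and three dimensions for as long as the flow is smooth and obeys a local Landau condition. The error is quadratic in the ratio of the healing length to the size of the flow. The currents need not be small, and the initial state may carry any perturbation below an energy threshold that is independent of the system size. For uniform flows, and for steady flows through inhomogeneous fields on a ring, the estimate holds for all time. As an application, we show that a counterflow state with static, tilted magnetization violates the Landau condition in every frame, whereas precessing counterflow states can persist indefinitely.

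## I. Introduction

A superfluid current survives because an energy barrier protects the winding of a phase. An easy-plane ferromagnetic condensate has two such phases: that of the wavefunction, and the angle of the in-plane magnetization. It can therefore carry persistent currents of both mass and spin, and it is accessible in experiments with $^{87}$Rb [1].

Armaitis and Duine [2] described both currents by one set of hydrodynamic equations and proposed a stationary state in which the two cancel. Like the earlier theory of Lamacraft [3], their equations assume saturated magnetization. The spin-dependent interaction must then exceed the quadratic Zeeman energy and the kinetic energy of the texture by a large factor. Sonin [4] found the joint Landau criterion for the two currents in the saturated, incompressible limit. Without saturation, the uniform states are known [5–8], and Cherng *et al.* [6] gave the stability boundary of the helix without axial magnetization. The equations of Yukawa and Ueda [9] are equivalent to the full Gross–Pitaevskii (GP) equation and retain all of its modes.

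Rigorous hydrodynamic limits are known for scalar condensates [10], for binary mixtures [11], and for analytic two-phase modulations of two coupled Schrödinger equations in one dimension [12]. In these systems the particle number of each component is conserved. The case of interconverting components has been noted to be harder [13]. In the spin-1 gas, spin exchange is faster than the flow, and a spin current is neither conserved nor more than metastable. We know of no earlier proof of hydrodynamics for finite spin supercurrents in this system.

In this article we remove the saturation assumption and prove that the resulting equations are correct, with an error bound. We then show that subcritical steady currents never decay, and return to the counterflow state. The proof combines a relative energy [14,15] with a smooth phase [16] fixed by an orthogonality condition [17].

## II. Theoretical framework

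We set $\hbar=M=1$ and rescale lengths and times so that the gas fills the unit torus in $d\le3$ dimensions, while the healing lengths are of order $\varepsilon\ll1$. The GP equation for the components $m=+,0,-$ is

$$
i\varepsilon\partial_t\psi_m=-\frac{\varepsilon^2}{2}\nabla^2\psi_m+E_m\psi_m+\frac{\partial\mathcal U}{\partial\psi_m^*},\qquad
\mathcal U=\frac g2|\psi|^4+\frac c2|\psi_0^2-2\psi_+\psi_-|^2. \tag{1}
$$

In terms of the usual couplings, $g=g_0+g_1>0$ and $c=-g_1>0$. Both are fixed and otherwise arbitrary. In $E_m=V-pm+qm^2$, the potential $V$ and the Zeeman energies $p,q$ may be any smooth functions of position and time.

The cubic Schrödinger equation on these tori is locally well posed in $H^1$, with a lifespan controlled by the $H^1$ norm, and smooth data stay smooth [18]. The same estimates apply to Eq. (1). Since $\mathcal U\ge0$, the energy controls the $H^1$ norm and solutions are global. We work with smooth solutions, but no constant below depends on their higher derivatives.

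Where no component vanishes, write $\psi_m=\sqrt{n_m}e^{iS_m/\varepsilon}$. Let $\rho=\sum_m n_m$, $\sigma=(1,-2,1)$ and $\chi=\sigma\cdot S/\varepsilon$. The energy is

$$
H=\int\Big\{\sum_m\Big[\frac{n_m}{2}|\nabla S_m|^2+\frac{\varepsilon^2}{2}|\nabla\sqrt{n_m}|^2+E_mn_m\Big]+W+\Gamma(1-\cos\chi)\Big\},
$$

$$
W=\frac g2\rho^2+\frac c2\big(n_0-2\sqrt{n_+n_-}\big)^2,\qquad \Gamma=2c\,n_0\sqrt{n_+n_-}.
$$

Equation (1) becomes

$$
\partial_tn_m=\frac{\delta H}{\delta S_m}=-\nabla\cdot(n_m\nabla S_m)+\frac{\sigma_m\Gamma\sin\chi}{\varepsilon},\qquad
\partial_tS_m=-\frac{\delta H}{\delta n_m}. \tag{2}
$$

Throughout, $\|\cdot\|$ is the $L^2$ norm and $C$ denotes constants independent of $\varepsilon$.

## III. Results

### A. Magnon condensate and hydrodynamic equations

Slow evolution in Eq. (2) requires $\chi=O(\varepsilon)$. To leading order, therefore,

$$
S_m=\phi+m\theta,\qquad v_m=\nabla S_m=k+m\kappa,
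$$

where $k=\nabla\phi$ and $\kappa=\nabla\theta$. The in-plane magnetization angle is $-\theta/\varepsilon$. At $\varepsilon=0$ the phase equations read

$$
\frac{\partial W}{\partial n_m}=\mu+mh-m^2Q,
$$

$$
\mu=-\partial_t\phi-\tfrac12k^2-V,\qquad h=p-\partial_t\theta-k\cdot\kappa,\qquad Q=q+\tfrac12\kappa^2. \tag{3}
$$

The shift of $q$ by $\kappa^2/2$ is familiar from uniform helices [6].

Put $\Delta=c(n_0-2\sqrt{n_+n_-})$. The three equations become $g\rho+\Delta=\mu$ and $\Delta(1+\sqrt{n_\mp/n_\pm})=Q\mp h$. Their solution with $\Delta>0$ is

$$
\begin{gathered}
\tau=\frac hQ,\qquad \Delta=\frac Q2(1-\tau^2),\qquad \rho=\frac{\mu-\Delta}{g},\qquad \nu=\rho-\frac\Delta c,\\
n_\pm=\frac\nu4(1\pm\tau)^2,\qquad n_0=\rho-\frac\nu2(1+\tau^2).
\end{gathered} \tag{4}
$$

We always assume $|h|<Q$ and $\nu>0$, so that all $n_m$ are positive. This is the easy-plane, or magnon-condensate, phase. The magnetization density has axial component $\nu\tau$ and length $\sqrt{\rho^2-\Delta^2/c^2}$, which can be anywhere between $0$ and $\rho$.

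Summing the continuity equations with weights $1$ and $m$ removes the exchange term and gives the **hydrodynamic equations**

$$
\begin{aligned}
\partial_t\rho+\nabla\cdot(\rho k+\nu\tau\kappa)&=0,\\
\partial_t(\nu\tau)+\nabla\cdot\big[\nu\tau k+\tfrac12\nu(1+\tau^2)\kappa\big]&=0.
\end{aligned} \tag{5}
$$

With Eqs. (3) and (4), they form a closed system for $\phi$ and $\theta$. As usual for a superfluid at zero temperature [19], their Lagrangian is the pressure, here the Legendre transform of $W$:

$$
P=\frac{(\mu-\Delta)^2}{2g}+\frac{\Delta^2}{2c},\qquad \Delta=\frac{Q^2-h^2}{2Q}. \tag{6}
$$

For $c\to\infty$ we have $\nu\to\rho$, and $\tau$ becomes the axial component $n_z$ of a unit magnetization vector. With $v=k+n_z\kappa$, the spin current is then $\rho[n_zv+(1-n_z^2)\kappa/2]$, and $(\partial_t+v\cdot\nabla)\theta=p-n_z(q-\kappa^2/2)$. These are the spin equations of Ref. [2] without their dispersive terms. At finite $c$ a spin current also changes the length of the magnetization.

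### B. Linear regime and Landau condition

The Hessian of $W$ is

$$
r\cdot W''r=g\Big(\sum_m r_m\Big)^2+c\Big(r_0-\sqrt{\tfrac{n_-}{n_+}}\,r_+-\sqrt{\tfrac{n_+}{n_-}}\,r_-\Big)^2+\frac\Delta2\sqrt{n_+n_-}\Big(\frac{r_+}{n_+}-\frac{r_-}{n_-}\Big)^2 .
$$

It is positive definite, because the three squares vanish together only at $r=0$.

Let $r_m$ and $s_m$ be perturbations of the densities and phases. In a frame moving with velocity $U$, the second variation of the energy of a uniform flow is

$$
\mathcal Q[r,s]=\int\Big\{\sum_m\Big[n_m|\nabla s_m|^2+2r_m(v_m-U)\cdot\nabla s_m+\frac{\varepsilon^2|\nabla r_m|^2}{4n_m}\Big]+r\cdot W''r+\Gamma\frac{(\sigma\cdot s)^2}{\varepsilon^2}\Big\}. \tag{7}
$$

We use the same expression for nonuniform flows and nonuniform $U$.

Consider a wave vector $\lambda e/\varepsilon$ with $|e|=1$. Let $y_m$ be the amplitude of $e\cdot\nabla s_m$, and put $u_m=e\cdot(v_m-U)$. With frozen coefficients, Eq. (7) acts on the real and imaginary parts of the amplitudes as

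$$
L=\sum_m\Big[n_my_m^2+2u_mr_my_m+\frac{\lambda^2r_m^2}{4n_m}\Big]+r\cdot W''r+\frac{\Gamma(\sigma\cdot y)^2}{\lambda^2}.
$$

Minimizing over $y$, with $Z=\sum_m\sigma_m^2/n_m$, leaves the $3\times3$ form

$$
M_\lambda[r]=r\cdot W''r+\sum_m\Big(\frac{\lambda^2}{4}-u_m^2\Big)\frac{r_m^2}{n_m}+\frac{\Gamma}{\lambda^2+\Gamma Z}\Big(\sum_m\frac{\sigma_mu_mr_m}{n_m}\Big)^2 .
$$

We call a flow **subcritical** if there is a smooth field $U(x,t)$ such that, at every point, $M_\lambda$ is positive definite for all $\lambda\ge0$ and all $e$. This is Landau's criterion in a local frame of our choice.

*Long waves.* For $\lambda\to0$ the form $L$ enforces $y_m=A+mB$. We may then minimize over $r$ instead, obtaining $\sum_m n_my_m^2-f\cdot W''^{-1}f$ with $f_m=u_my_m$. The matrix $W''^{-1}$ is the Hessian of $P$. For $f_m=\delta\mu+m\,\delta h-m^2\delta Q$, Eq. (6) gives

$$
f\cdot W''^{-1}f=\frac{(\delta\mu-\delta\Delta)^2}{g}+\frac{\delta\Delta^2}{c}+\frac\nu Q(\delta h-\tau\,\delta Q)^2,\qquad \delta\Delta=\frac{1+\tau^2}{2}\delta Q-\tau\,\delta h .
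$$

Write $u=e\cdot(k-U)$ and $\kappa_e=e\cdot\kappa$. It follows that $M_0>0$ if and only if the following $2\times2$ form is positive definite:

$$
\begin{aligned}
D={}&\rho A^2+2\nu\tau AB+\frac\nu2(1+\tau^2)B^2-\frac{(uA+\Lambda)^2}{g}-\frac{\Lambda^2}{c}-\frac\nu Q\big[\kappa_eA+(u+\tau\kappa_e)B\big]^2,\\
\Lambda={}&\tau\kappa_eA+\big[\tau u+\tfrac12(1+\tau^2)\kappa_e\big]B .
\end{aligned} \tag{8}
$$

The sound velocities of Eqs. (5) are the values of $e\cdot U$ at which $\det D=0$. Both eigenvalues of $D$ tend to $-\infty$ as $u\to\pm\infty$, so all four velocities are real if $D>0$ in some frame. In coordinates moving with $U$, Eqs. (5) are then a second-order symmetric hyperbolic system, for which smooth data give smooth solutions for a finite time [20].

*Short waves.* By the Cauchy–Schwarz inequality,

$$
M_\lambda-M_0\ge\lambda^2\Big(\frac14-\frac1{\Gamma Z^2}\sum_m\frac{\sigma_m^2u_m^2}{n_m}\Big)\sum_m\frac{r_m^2}{n_m}.
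$$

A flow is therefore subcritical if, for all $e$, we have $D>0$ and

$$
4\sum_m\frac{\sigma_m^2u_m^2}{n_m}\le\Gamma Z^2,\qquad\text{where}\quad \Gamma Z=2Q(1+\tau^2)+4c\nu. \tag{9}
$$

Two known results are special cases.

- For $c,g\to\infty$, $U=0$ and $k\parallel\kappa$, condition (9) is automatic. Positivity of $D$ becomes $k^2<\frac12(1-n_z^2)(q-\kappa^2/2)$, which is Eq. (49) of Sonin [4].
- For $\tau=0$ and $U=k$, positivity of $D$ means $\nu\kappa^2<\rho Q$ and $(1+c/g)\kappa^2<2c\nu$. These are the boundaries in Eq. (9) of Cherng *et al.* [6]. Our condition (9) reads $\kappa^2(\rho-\nu/2)\le c\rho^2$ and follows from the second inequality. That entire stable region is thus subcritical.

In general, long waves alone do not decide stability. Take $\tau=1/2$, $\kappa^2=Q$ and $k-U=-5\kappa/4$. In the most dangerous direction, $e\parallel\kappa$,

$$
D=\Big(\rho-\frac{\kappa^2}{4c}-\frac{9\kappa^2}{16g}\Big)A^2+\nu\Big(-A^2+\frac52AB+\frac{B^2}{16}\Big).
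$$

As $\nu\to0$ we have $Q\to8c\rho/3$, so $D>0$ for small $\nu$ if $c/g<2/9$. But the state then tends to the polar state with $q=4c\rho/3$, which has a mode with squared frequency $q(q-2c\rho)/\varepsilon^2<0$. In the frame twisted with the helix, this mode has wave vector $\kappa/\varepsilon$, and the Bogoliubov matrix is continuous in $\nu$. The instability therefore survives for small $\nu>0$, although all sound velocities are real.

We shall need an integrated form of the Landau condition. Define

$$
|||r,s|||^2=\|r\|^2+\varepsilon^2\|\nabla r\|^2+\|\nabla s\|^2+\varepsilon^{-2}\|\sigma\cdot s\|^2 .
$$

**Lemma.** *For a subcritical flow on $0\le t\le T$ there is $\gamma>0$ such that, for small $\varepsilon$,*

$$
\mathcal Q[r,s]\ge\gamma\,|||r,s|||^2-C\|s\|^2. \tag{10}
$$

*The last term can be dropped if the coefficients of $\mathcal Q$ are constant, or if $d=1$ and they are independent of time.*

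*Proof.* Since $M_\lambda\to\infty$ for $\lambda\to\infty$, compactness gives $L\ge\gamma_0|r|^2$ uniformly. Also,

$$
L\ge\sum_m\Big(\frac{n_my_m^2}{2}+\frac{\lambda^2r_m^2}{4n_m}\Big)+\frac{\Gamma(\sigma\cdot y)^2}{\lambda^2}-C|r|^2 .
$$

A convex combination of the two bounds yields

$$
L\ge\gamma_1\big(|r|^2+|y|^2+\lambda^2|r|^2+\lambda^{-2}(\sigma\cdot y)^2\big). \tag{11}
$$

Parseval's identity now proves the claim for constant coefficients. The zero Fourier mode is covered by $W''>0$ and $\Gamma>0$.

In general, take a smooth partition of unity $\sum_j\vartheta_j^2=1$, independent of $\varepsilon$. If it is fine enough, freezing the coefficients gives $\mathcal Q[\vartheta_jr,\vartheta_js]\ge\frac12\gamma_1|||\vartheta_jr,\vartheta_js|||^2$. Sum over $j$. On either side, the derivatives of $\vartheta_j$ produce errors of at most $C|||r,s|||(\|s\|+\varepsilon\|r\|)+C\|s\|^2$. Young's inequality gives Eq. (10).

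For $d=1$, suppose that $|||r,s|||=1$ and $\mathcal Q\le o(1)$ along a sequence $\varepsilon\to0$. We may subtract from $s$ its mean components along $(1,1,1)$ and $(1,0,-1)$. A subsequence then converges weakly in $L^2\times H^1$ to some $(r^\infty,s^\infty)$, with $\sigma\cdot s^\infty=0$ and $s\to s^\infty$ in $L^2$.

Let $r^\varepsilon$ be the part of $r^\infty$ with wave numbers below $\varepsilon^{-1/2}$. Up to $o(1)$, both $\mathcal Q$ and the squared norm split into their values on $(r^\varepsilon,s^\infty)$ and on the remainder. Bound the first part pointwise by Eq. (11), with $y=\partial_xs^\infty$ and $\lambda\to0$. Bound the remainder by Eq. (10). This gives $\mathcal Q\ge\min(\gamma,\gamma_1)-o(1)$, a contradiction. ∎

### C. Validity of hydrodynamics in the nonlinear regime

Let $\phi,\theta$ be a smooth solution of Eqs. (5) on $0\le t\le T$. The phases may wind, and we consider those $\varepsilon$ for which $e^{i\phi/\varepsilon}$ and $e^{i\theta/\varepsilon}$ are periodic.

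By Eqs. (5), there is a smooth function $\xi$ with $\partial_tn_m+\nabla\cdot(n_mv_m)=\sigma_m\Gamma\xi$. It fixes the small phase mismatch that drives spin exchange. Define the reference state $\bar\psi_m=\sqrt{\bar n_m}e^{i\bar S_m/\varepsilon}$ by

$$
\bar S_m=S_m+\frac{\varepsilon^2m^2}{2}\xi,\qquad \bar n=n+\varepsilon^2n',
$$

$$
(W''n')_m=\frac{\nabla^2\sqrt{n_m}}{2\sqrt{n_m}}-\frac{m^2}{2}(\partial_t+v_m\cdot\nabla)\xi-\frac{\xi^2}{2}\frac{\partial\Gamma}{\partial n_m}.
$$

Then $\bar\chi=\varepsilon\xi$. Substitution in Eq. (2) leaves the residuals

$$
R^n=\partial_t\bar n-\frac{\delta H}{\delta S}=O(\varepsilon^2),\qquad R^S=\partial_t\bar S+\frac{\delta H}{\delta n}=O(\varepsilon^4), \tag{12}
$$

and the same bounds hold for all their derivatives.

Let $\Pi$ be the Fourier projection onto wave numbers at most $1/\varepsilon$. We represent a wavefunction as

$$
\psi_m=\bar\psi_m\,e^{is_m/\varepsilon}(1+w_m),\qquad \Pi s=s, \tag{13}
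$$

with $s$ real and periodic and $w$ complex. Its deviation from the flow is measured by

$$
z=(w,\ \varepsilon\nabla w,\ \nabla s,\ \sigma\cdot s/\varepsilon),\qquad X=\|z\|+\|s\| .
$$

Finally, let $j_m=\varepsilon\,\mathrm{Im}(\psi_m^*\nabla\psi_m)$ and $j=\sum_m j_m$.

**Theorem 1.** *For every smooth subcritical flow there are $\eta,\varepsilon_0,C>0$ with the following property. Suppose that $\varepsilon\le\varepsilon_0$ and that the initial state has the form (13) with $X(0)\le\eta\varepsilon^{d/2}$. Then the solution of Eq. (1) has this form for $0\le t\le T$, with*

$$
X(t)\le C\big(X(0)+\varepsilon^2\big). \tag{14}
$$

*In particular,*

$$
\big\||\psi_m|^2-n_m\big\|+\|j_m-n_mv_m\|_{L^1}+\varepsilon\big\|\psi_m-\sqrt{n_m}e^{iS_m/\varepsilon}\big\|\le C\big(X(0)+\varepsilon^2\big). \tag{15}
$$

In the original units, $\varepsilon^{-d}\|z\|^2$ measures the total energy of the perturbation. The threshold is thus a fixed microscopic energy. The perturbation may vary on the healing length, and for $d\ge2$ the wavefunction may have zeros.

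*Proof.* We work on a time interval on which $\delta=\varepsilon^{-d/2}\|z\|$ is below a small constant $\delta_0$, and remove this assumption at the end.

*Step 1: local expansions.* The range of $\Pi$ has dimension at most $C\varepsilon^{-d}$, so $\|f\|_\infty\le C\varepsilon^{-d/2}\|f\|$ there. Together with Sobolev's inequality in the variable $x/\varepsilon$, this gives

$$
\|\nabla s\|_\infty+\|\sigma\cdot s/\varepsilon\|_\infty\le C\delta,\qquad \int|w|^l\le C\delta^{l-2}\|z\|^2\quad(2\le l\le6). \tag{16}
$$

Call a density *regular* if it is a finite sum of products of a coefficient and a monomial, as follows.

- The monomial is formed from $w$, $\varepsilon\nabla w$ and their conjugates. Its degree is at most two if it contains a gradient, and at most four otherwise.
- The coefficient is a smooth function of $(x,t,\nabla s,\sigma\cdot s/\varepsilon)$. It and its derivatives in the last two arguments are bounded on bounded sets, uniformly in $\varepsilon$.

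By Eq. (16), the integral of a regular density equals its Taylor polynomial of degree two in $z$, up to $O(\delta\|z\|^2)$. Its quadratic part is $O(\|z\|^2)$.

Now

$$
\varepsilon\nabla\psi_m=\bar\psi_me^{is_m/\varepsilon}(\varepsilon\nabla+\mathcal A_m)(1+w_m),\qquad \mathcal A_m=\varepsilon\nabla\ln\sqrt{\bar n_m}+i\nabla(\bar S_m+s_m).
$$

The phases enter the interaction only through $\varepsilon\xi+\sigma\cdot s/\varepsilon$. Hence $|\psi_m|^2$, $j_m$, $\varepsilon^2\partial_i\psi_m^*\partial_l\psi_m$, $\mathcal U$ and $\mathcal G=2c\,\mathrm{Im}(\psi_+\psi_-\psi_0^{*2})$ are all regular.

*Step 2: choice of the phase.* Write $w=\alpha+i\beta$ and $\tilde s=s+\varepsilon\beta$. For any choice of $s(t)$,

$$
\varepsilon\partial_tw_m=\Phi_m-i(1+w_m)\partial_ts_m,\qquad \partial_t\tilde s_m=\mathrm{Im}\,\Phi_m-\alpha_m\partial_ts_m, \tag{17}
$$

where $\Phi_m=\varepsilon e^{-is_m/\varepsilon}\partial_t(\psi_m/\bar\psi_m)$.

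By Eq. (1), $\Phi_m$ equals $\frac i2(\varepsilon\nabla+\mathcal A_m)^2(1+w_m)$ plus a regular cubic polynomial in $w,w^*$. Therefore $\Phi=\Phi^0+\varepsilon\nabla\cdot\Phi^1$, where both $\Phi^i$ are regular and at most cubic in $w$. They contain $\varepsilon\nabla w$ only linearly, with coefficients independent of $w$. Equation (16) gives $\|\Phi^i(z)-\Phi^i(0)\|\le C\|z\|$. At $z=0$,

$$
\Phi=\varepsilon w_*,\qquad w_*=-\frac{R^n}{2\bar n}-\frac{iR^S}{\varepsilon}=O(\varepsilon^2).
$$

Since $\varepsilon\nabla\Pi$ has norm at most one, $\|\Pi\Phi\|\le C(\|z\|+\varepsilon^3)$.

We determine $s(t)$ from the finite-dimensional differential equation

$$
\Pi[(1+\alpha_m)\partial_ts_m]=\Pi\,\mathrm{Im}\,\Phi_m .
$$

For $f$ in the range of $\Pi$ we have $\|\alpha_mf\|\le\|\alpha_m\|\|f\|_\infty\le C\delta\|f\|$. The equation can thus be solved for $\partial_ts$, and

$$
\|\partial_ts\|\le C(\|z\|+\varepsilon^3),\qquad \Pi\beta(t)=\Pi\beta(0). \tag{18}
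$$

*Step 3: relative energy.* Define

$$
a=\partial_t\bar n+\nabla\cdot(\bar nU)-R^n,\qquad b=(\partial_t+U\cdot\nabla)\bar S-R^S .
$$

These functions and their derivatives are bounded uniformly in $\varepsilon$, and $\sigma\cdot b=O(\varepsilon^2)$. Put

$$
\mathcal F[\psi]=H-\int U\cdot j+\int\sum_mb_m|\psi_m|^2,\qquad
\mathcal E=\mathcal F[\psi]-\mathcal F[\bar\psi]-\int a\cdot\tilde s .
$$

By Eq. (12), $\delta\mathcal F/\delta n=0$ and $\delta\mathcal F/\delta S=a$ at $\bar\psi$.

Expand in a smooth perturbation $(w,s)$. The densities change by $2\bar n\alpha$ to first order, and the phases change by $\tilde s-\varepsilon\alpha\beta$ to second order. The linear part of $\mathcal E$ therefore vanishes. Thus $\mathcal E=\int\ell(x,t,z)$, where $\ell$ is the density of $\mathcal F$ with its constant and linear terms in $z$ removed.

The quadratic part of $\mathcal E$ is half the second variation of $\mathcal F$ evaluated on $(2\bar n\alpha,\tilde s)$, minus $\varepsilon\int\sum_m a_m\alpha_m\beta_m$. This second variation differs from $\mathcal Q$ by $O(\varepsilon)|||\cdot|||^2$. Indeed, $\bar n-n$, $\nabla\bar S-v$ and $\bar\chi$ are $O(\varepsilon)$, and the quantum pressure contributes $\varepsilon^2|\nabla r_m-r_m\nabla\ln\bar n_m|^2/4\bar n_m$. By Step 1,

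$$
\mathcal E=\tfrac12\mathcal Q[2\bar n\alpha,\tilde s]+O\big((\varepsilon+\delta)\|z\|^2\big),\qquad |\mathcal E|\le C\|z\|^2. \tag{19}
$$

Split $\beta=\beta'+\beta''$ with $\beta'=\Pi\beta$. The two parts of $\tilde s=(s+\varepsilon\beta')+\varepsilon\beta''$ have disjoint Fourier supports, so

$$
\|\nabla\tilde s\|^2=\|\nabla(s+\varepsilon\beta')\|^2+\varepsilon^2\|\nabla\beta''\|^2,\qquad \|\sigma\cdot\tilde s\|\ge\|\sigma\cdot(s+\varepsilon\beta')\| .
$$

Moreover $\|\beta''\|\le\varepsilon\|\nabla\beta''\|$, while Eq. (18) gives $\varepsilon\|\nabla\beta'\|\le\|\beta'\|\le\|z(0)\|$. Hence

$$
\|z\|\le C\big(|||2\bar n\alpha,\tilde s|||+\|z(0)\|\big).
$$

Combining this with Eqs. (10) and (19), for small $\varepsilon$ and $\delta_0$ we obtain

$$
\|z\|^2\le C\big(\mathcal E+\|s\|^2+\|z(0)\|^2\big). \tag{20}
$$

*Step 4: growth of the relative energy.* Equation (1) implies the balance laws

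$$
\partial_t|\psi_m|^2+\nabla\cdot j_m=\frac{\sigma_m\mathcal G}{\varepsilon},\qquad
\partial_tj+\nabla\cdot\mathcal T=-\sum_m|\psi_m|^2\nabla E_m,
$$

$$
\mathcal T_{il}=\varepsilon^2\sum_m\mathrm{Re}(\partial_i\psi_m^*\partial_l\psi_m)+\delta_{il}\Big(\mathcal U-\frac{\varepsilon^2}{4}\nabla^2|\psi|^2\Big),
$$

and $dH/dt=\int\sum_m|\psi_m|^2\partial_tE_m$. With Eq. (17) we find, for any smooth choice of $s(t)$,

$$
\frac{d\mathcal E}{dt}=I(w,s)+\int\sum_ma_m\alpha_m\partial_ts_m, \tag{21}
$$

where

$$
\begin{aligned}
I=\int\Big\{&\sum_m\big[(\partial_tE_m+U\cdot\nabla E_m+\partial_tb_m)|\psi_m|^2+\nabla b_m\cdot j_m\big]-\partial_tU\cdot j-\nabla U:\mathcal T\\
&+\frac{\sigma\cdot b}{\varepsilon}\mathcal G-a\cdot\mathrm{Im}\,\Phi-\partial_ta\cdot\tilde s\Big\}-\frac{d}{dt}\mathcal F[\bar\psi].
\end{aligned}
$$

The fast exchange term has a bounded coefficient, because $\sigma\cdot b=O(\varepsilon^2)$. Integrate by parts in the terms containing $\nabla^2|\psi|^2$ and $\nabla\cdot\Phi^1$. Every term of the integrand is then regular, except $\partial_ta\cdot\tilde s$, which is linear. Consequently

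$$
I=I_0+I_1(w,s)+O(\|z\|^2),
$$

with $I_0$ constant and $I_1$ linear.

To find $I_0$ and $I_1$, fix $\varepsilon$, $t$ and smooth $(w,s)$. Apply Eq. (21) to the solution that passes through $(\zeta w,\zeta s)$ at time $t$, choosing $\partial_ts=0$. As $\zeta\to0$, the time derivative of its $w$ component is $w_*+O(\zeta)$. Since $\ell$ vanishes to second order at $z=0$ for all times, the chain rule gives

$$
I(\zeta w,\zeta s)=\zeta\int\partial_z^2\ell(x,t,0)[z,z_*]+O(\zeta^2),\qquad z_*=(w_*,\varepsilon\nabla w_*,0,0).
$$

Comparing coefficients of $\zeta$ shows that $I_0=0$ and $|I_1|\le C\varepsilon^2\|z\|$. For the phase chosen in Step 2, Eqs. (18) and (21) now give

$$
\Big|\frac{d\mathcal E}{dt}\Big|\le C\big(\|z\|^2+\varepsilon^4\big). \tag{22}
$$

*Step 5: conclusion.* Equations (18)–(20) and (22) imply

$$
X(t)^2\le C\Big(X(0)^2+\varepsilon^4+\int_0^tX^2\,dt'\Big).
$$

Gronwall's inequality gives Eq. (14), and hence $\delta\le C(\eta+\varepsilon^{2-d/2})$. Since $d\le3$, this is below $\delta_0/2$ for small $\eta$ and $\varepsilon_0$. By continuity, the equation for $s$ and all the estimates extend up to $T$. Equation (15) follows by inserting Eq. (13) and using Eq. (16) and $|e^{is_m/\varepsilon}-1|\le|s_m|/\varepsilon$. ∎

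### D. Persistent currents

Call a flow *steady* if $V,p,q$ are independent of time and $\partial_t\phi,\partial_t\theta$ are constants. Such flows include precessing ones.

**Theorem 2.** *Consider a steady flow of one of the following kinds:*

*(a) a uniform flow in $d\le3$ dimensions, subcritical with a constant $U$;*

*(b) a flow on a ring, in arbitrary smooth $V,p,q$, subcritical with $U=0$.*

*There are $\eta,\varepsilon_0,C>0$ such that, for $\varepsilon\le\varepsilon_0$, the condition $\|z(0)\|\le\eta\varepsilon^{d/2}$ implies*

$$
\|z(t)\|\le C\big(\|z(0)\|+\varepsilon^2\big)\qquad\text{for all } t\ge0 .
$$

*In case (a) the term $\varepsilon^2$ is absent.*

*Proof.* All coefficients in Steps 1–3 are now independent of time. By the last part of the Lemma, Eq. (20) holds without the term $\|s\|^2$.

In case (a), $\bar\psi$ is an exact solution, $a=0$, and $b$ is constant with $\sigma\cdot b=0$. Then $\mathcal E$ is a combination of energy, momentum, particle number and axial magnetization, so it is conserved.

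In case (b), the conserved combination is

$$
\mathcal E+\int\sum_mR_m^S\big(|\psi_m|^2-\bar n_m\big)+\int a\cdot\tilde s,\qquad a=-R^n=O(\varepsilon^2).
$$

Here $a=\delta H/\delta S$ integrates to zero against $(1,1,1)$ and $(1,0,-1)$, by the two phase symmetries of $H$. Poincaré's inequality therefore bounds the last integral by $C\varepsilon^2(\|\nabla\tilde s\|+\|\sigma\cdot\tilde s\|)\le C\varepsilon^2\|z\|$. The first integral is $O(\varepsilon^4\|z\|)$. Hence

$$
|\mathcal E(t)-\mathcal E(0)|\le C\varepsilon^2\big(\|z(t)\|+\|z(0)\|\big).
$$

In both cases Eqs. (19) and (20) give the stated bound, and the continuity argument of Step 5 extends it to all times. ∎

Because $s$ stays periodic, the coarse-grained phases never unwind, and both currents stay close to their hydrodynamic values forever.

Flows of type (b) exist for finite modulations of the fields. They are defined by requiring the two currents in Eqs. (5) to be constant. The Jacobian of these currents with respect to $(k,\kappa)$ is the matrix of $D$, so the implicit function theorem applies near any uniform flow that is subcritical with $U=0$.

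### E. Counterflow

A uniform flow transports no mass if $k=-\nu\tau\kappa/\rho$. Take $\kappa\ne0$. By Eq. (3), the spin phase of such a flow advances relative to the Larmor precession at the rate

$$
\partial_t\theta-p=-\tau\Big(Q-\frac{\nu\kappa^2}{\rho}\Big).
$$

The state proposed in Ref. [2] is static in the Larmor frame and has $\tau\ne0$. At general coupling this requires $Q=\nu\kappa^2/\rho$. For $c\to\infty$ the condition becomes $q=\kappa^2/2$, the value used there. Setting $A=1$, $B=0$ and $e\parallel\kappa$ in Eq. (8) then gives

$$
D=-\frac{\tau^2\kappa^2}{c}-\frac{(u+\tau\kappa_e)^2}{g}<0\qquad\text{for every } u .
$$

Thus **a static counterflow state with nonzero axial magnetization has long-wavelength perturbations of negative energy in every frame, at every coupling.** For the saturated, incompressible gas in the laboratory frame, this already follows from Sonin's criterion [4]. The statement does not settle the fate of a ring too short to support such waves.

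Precessing counterflow can be stable, even far from saturation. As an example take $\nu=\rho/2$ and $\tau=1/2$, so that

$$
Q=\tfrac43c\rho,\qquad k=-\tfrac14\kappa,\qquad (n_+,n_0,n_-)=\tfrac{\rho}{32}(9,22,1).
$$

The magnetization has length $\sqrt3\rho/2$. With $U=0$, $A'=A+B/4$ and $B'=B/2$, Eq. (8) becomes

$$
\frac D\rho=A'^2+B'^2-\frac{\kappa_e^2}{c\rho}\Big[\frac38A'^2+\Big(\frac{A'}2+\frac{3B'}4\Big)^2+\frac cg\Big(\frac{A'}4+\frac{7B'}8\Big)^2\Big].
$$

Let $\Lambda_*$ be the largest eigenvalue of the form in square brackets. It increases with $c/g$ from the value $(19+\sqrt{145})/32$. Positivity of $D$ means $\kappa^2<c\rho/\Lambda_*$. Condition (9) reads $\kappa^2\le\frac{256}{243}c\rho$, which is weaker.

The exact Landau threshold of this family in the laboratory frame is therefore $\kappa^2=c\rho/\Lambda_*$. It is about $1.03\,c\rho$ when $c\ll g$, as for $^{87}$Rb. Below it the counterflow persists for all time by Theorem 2. These states have $q>0.8\,c\rho$, outside the regime of Refs. [2,4].

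## IV. Summary and future work

We have given closed hydrodynamic equations for mass and spin superflow throughout the easy-plane phase of the spin-1 gas. They reproduce the GP dynamics of every smooth subcritical flow with an error of order $\varepsilon^2$, and they tolerate arbitrary perturbations below a fixed microscopic energy. Uniform subcritical currents persist for all time, as do steady subcritical currents through inhomogeneous fields on a ring. Counterflow with nonzero axial magnetization can be subcritical only if it precesses.

Our results concern mean-field dynamics at zero temperature, before shocks form and away from the edges of a cloud. The constants are not uniform as $c\to\infty$. We do not treat background textures on the scale of the spin healing length, where the dispersive terms of Ref. [2] are of leading order. It remains open whether perturbations above the threshold of Theorem 1 can trigger enough phase slips to change the macroscopic flow.
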